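\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\bN}{{\mathbf{N}}}
\newcommand{\bZ}{{\mathbf{Z}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\Hom}{{\operatorname{Hom}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\PGL}{{\operatorname{PGL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\PSL}{{\operatorname{L}}}
\newcommand{\PSU}{{\operatorname{U}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\PSp}{{\operatorname{PSp}}}
\newcommand{\SO}{{\operatorname{SO}}}
\newcommand{\Spin}{{\operatorname{Spin}}}
\newcommand{\tw}[1]{{}^{#1}\!}
\let\eps=\epsilon
\let\Om=\Omega

\newtheorem{thm}{Theorem}[section]
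\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\newtheorem{conjA}[thmA]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Subnormalisers and the number of $2$-elements]{Subnormalisers and the
 number of $2$-elements\\ in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite group with $n$ Sylow $2$-subgroups, each of order $2^k$,
has at least $2^k\sqrt n$ elements of $2$-power order. This settles the case
$p=2$ of a conjecture of Gheri which was recently shown to fail for $p=5$. The
result follows from a sharp bound on the geometric mean of the sizes of
subnormalisers of $2$-elements.
\end{abstract}


\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper concerns the extent to which the Sylow subgroups of a finite group
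$G$ can overlap. Let $p$ be a prime and $P$ a Sylow $p$-subgroup of $G$. Write
$n_p(G)$ for the number of Sylow $p$-subgroups and $u_p(G)$ for the number of
$p$-elements of~$G$, including the identity. For a $p$-element $x$ let
$\lambda_G(x)$ be the number of Sylow $p$-subgroups containing~$x$. By a formula
of Casolo \cite{Ca92}, $\lambda_G(x)|\bN_G(P)|$ is the size of the
\emph{subnormaliser}
$$\{g\in G\mid \langle x\rangle\text{ is subnormal in }\langle g,x\rangle\}.$$
A theorem of Frobenius asserts that $|P|$ divides $u_p(G)$. The following lower
bound for the quotient was proposed in \cite[Conj.~A]{Gh21}:

\begin{conjA}[Gheri]   \label{conj}
 Let $G$ be a finite group with Sylow $p$-subgroup $P$. Then
 $$u_p(G)/|P|\ge n_p(G)^{1-1/p}.$$
\end{conjA}

Gheri proved this for $p$-solvable groups. He deduced it from the stronger
inequality
\begin{equation}   \label{eq:GM}
  \prod_{x\in P}\lambda_G(x)\le n_p(G)^{|P|/p},
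\end{equation}
and he reduced \eqref{eq:GM} for arbitrary finite groups to almost simple groups
\cite[Thms~A and~B]{Gh21}. Recently Gheri, Fumagalli and Spiga \cite{GFS}
established \eqref{eq:GM} for all almost simple groups with alternating or
sporadic socle. They also found that Conjecture~\ref{conj} fails for $\PSU_5(4)$
at $p=5$. So the answer depends on the groups of Lie type, and it can be
negative.
\smallskip

We show that it is positive for the prime~$2$:

\begin{thmA}   \label{thm:main}
 Let $G$ be a finite group with Sylow $2$-subgroup $P$. Then
 $$\prod_{x\in P}\lambda_G(x)\le n_2(G)^{|P|/2}\qquad\text{and}\qquad
   u_2(G)\ge|P|\sqrt{n_2(G)}.$$
 Equality holds in the second inequality if and only if $P$ is normal in $G$.
\end{thmA}

Thus the subnormalisers of the elements of $P$ have size at most
$\sqrt{|G||\bN_G(P)|}$ in geometric mean. The exponent $1/2$ cannot be improved.
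Let $P$ be elementary abelian of order $2^k$, let $V$ be the sum of its $2^k-1$
non-trivial irreducible $\FF_3$-modules, and let $G=V\rtimes P$. Then the first
inequality is an equality, and $u_2(G)<|P|\sqrt{3n_2(G)}$.

Our proof uses the classification of finite simple groups, and for alternating
and sporadic socles it quotes \cite{GFS}, which relies in part on computer
calculations. The groups of Lie type are treated by hand. We do not decide
Conjecture~\ref{conj} for any odd prime.
\smallskip

There are two main tools. The average fixed space of a $p$-group on a module
without trivial composition factors has at most $1/p$ of the full dimension; see
\cite{IKMM,GM11} for general results of this kind. For $p=2$ the
Frobenius--Schur indicator improves $1/2$ to about $1/4$ when there are few
composition factors. On the Lie algebra this gain is enough for nearly all
groups in odd characteristic. The second tool compares $G$ with an overgroup of
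$P$. It deals with characteristic~$2$ and with the groups of small rank.
\medskip

Section~\ref{sec:min} contains these tools and the reduction to almost simple
groups. Characteristic~$2$ is treated in Section~\ref{sec:def}. In
Section~\ref{sec:odd} we derive numerical criteria in odd characteristic. They
are applied to the exceptional groups in Section~\ref{sec:exc} and to the
classical groups in Section~\ref{sec:class}, which ends with the proof of
Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sylow incidences in a minimal counterexample}   \label{sec:min}

From now on $p=2$, $P$ is a Sylow $2$-subgroup of $G$, and $n(G):=n_2(G)$. We
write $\EE_{x\in X}$ for the average over a finite set $X$. The probability that
a random Sylow $2$-subgroup contains a given $2$-element $x$ is
$$\sigma_G(x):=\lambda_G(x)/n(G)=|x^G\cap P|/|x^G|.$$
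Put $\iota(G):=-\EE_{x\in P}\log\sigma_G(x)$ and call $G$ \emph{good} if
$\iota(G)\ge\frac12\log n(G)$. This is equivalent to~\eqref{eq:GM}.

\begin{lem}   \label{lem:normal}
 Let $K\unlhd G$ and $x\in P$. Then we have
 \begin{enumerate}[\rm(a)]
  \item $\sigma_G(x)=\sigma_{G/K}(xK)\,\sigma_{K\langle x\rangle}(x)$;
  \item $\iota(G)=\iota(G/K)+\iota(KP)$ and $n(G)=n(G/K)\,n(KP)$; and
  \item if $G=KP$, then $\sigma_G(x)$ is the proportion of $g\in K$ with
   $[x,g]\in P\cap K$.
 \end{enumerate}
 In particular, if $K$ is central then $G$ is good if and only if $G/K$ is.
\end{lem}

\begin{proof}
Let $Q$ be a random Sylow $2$-subgroup of $G$. Given the subgroup $KQ$, the
group $Q$ is a random Sylow $2$-subgroup of it. If $x\in KQ$, then
$Q\cap K\langle x\rangle$ is a Sylow $2$-subgroup of $K\langle x\rangle$, and it
is uniformly distributed since its distribution is $K$-invariant. This
proves~(a) and the formula for $n(G)$. Applying (a) to $G$ and to $KP$ gives the
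formula for $\iota(G)$. In (c), $K$ is transitive on the Sylow $2$-subgroups,
and $x^g\in P$ if and only if $[x,g]\in P\cap K$.
\end{proof}

Let $R$ be a $2$-group and $M$ an $R$-module over a field of odd characteristic.
We write $c_R(M)$ for the number of composition factors of $M$ over an algebraic
closure, \emph{the trivial ones being counted three times}. This number cannot
decrease on restriction to a subgroup. Suppose $M$ is a direct sum of pairwise
non-isomorphic, non-trivial, absolutely irreducible modules for a normal
subgroup of $R$. Then by Clifford theory $c_R(M)$ is the number of $R$-orbits on
the summands.

\begin{lem}   \label{lem:FS}
 We have $\EE_{x\in R}\dim\bC_M(x)\le\frac14\big(\dim M+c_R(M)\big)$.
\end{lem}

\begin{proof}
Let $\chi$ be the Brauer character of $M$, which is an ordinary character of
$R$. For a complex root of unity $\zeta$ of order dividing $|R|$, average
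$\frac14(1+\zeta^i+\zeta^{2i}+\zeta^{3i})$ over the odd $i$ modulo $2|R|$. The
result is $1$ if $\zeta=1$, it is $0$ if $\zeta$ has order $2$ or~$4$, and it is
$1/4$ otherwise. Hence
$$\dim\bC_M(x)\le
  \tfrac14\,\EE_i\big(\chi(1)+\chi(x^i)+\chi(x^{2i})+\chi(x^{3i})\big).$$
Taking an odd power is a bijection of $R$. So the average over $x$ of the right
hand side is $\frac14\big(\chi(1)+2[\chi,1_R]+\EE_{x}\chi(x^2)\big)$. The last
term is the sum of the Frobenius--Schur indicators of the constituents of
$\chi$, each of which is at most~$1$.
\end{proof}

Now let $G$ act transitively on a set $\Delta$ of odd size $N$, and let
$\omega_0\in\Delta$ be fixed by $P$. A \emph{labelling} is a function $\tau$ on
the pairs $(x,\omega)$, with $x$ a $2$-element fixing $\omega\in\Delta$, such
that $\tau(x^g,\omega^g)=\tau(x,\omega)$ for all $g\in G$. For $x\in P$ let
$s(x)$ be the number of different labels of the fixed points of $x$, and $f(x)$
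the number of fixed points of $x$ with the same label as $\omega_0$. For the
constant labelling, $s(x)f(x)$ is the number of fixed points of~$x$.

\begin{lem}   \label{lem:label}
 Let $H$ be the stabiliser of $\omega_0$. Then for any labelling
 $$\iota(G)\ge\iota(H)+\log N-\EE_{x\in P}\log\big(s(x)f(x)\big).$$
\end{lem}

\begin{proof}
Let $C$ be a class of $2$-elements of $G$. For each label $i$ occurring for $C$,
let $f_i$ be the number of fixed points with label $i$ of an element of $C$, and
put $Y_i:=\{y\in C\cap H\mid\tau(y,\omega_0)=i\}$. Counting pairs gives
$N|Y_i|=|C|f_i$. As $Y_i$ is a union of $H$-classes, each of which meets $P$, we
have $\sum_{y\in Y_i\cap P}1/\sigma_H(y)=|Y_i|$. Therefore
$$\sum_{y\in C\cap P}\frac{N\sigma_G(y)}{s(y)f(y)\sigma_H(y)}=|C\cap P|.$$
So the summand has average $1$ over $P$. By concavity, its logarithm has average
at most~$0$.
\end{proof}

The next statement is Gheri's reduction \cite[Thm~B]{Gh21}. We give a proof, as
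we need it in a form which allows induction on subgroups.

\begin{prop}   \label{prop:red}
 Let $G$ be of minimal order among the groups that are not good. Then $G$ is
 almost simple, and $G=SP$ where $S$ is its socle.
\end{prop}

\begin{proof}
Let $K$ be any minimal normal subgroup. By Lemma~\ref{lem:normal}(b) we have
$G=KP$. As $n(G)>1$, the group $K$ is not a $2$-group, so $O_2(G)=1$.

If $K$ is abelian, then $\bC_K(P)=1$, $n(G)=|K|$ and
$\sigma_G(x)=|\bC_K(x)|/|K|$. Since $c_P(K)\le\dim K$, Lemma~\ref{lem:FS} shows
that $G$ is good.

Suppose $K$ is non-abelian and not simple. As $P$ is transitive on the simple
factors, we can write $K=K_1\times K_2$ where $P$ interchanges $K_1$ and $K_2$.
Put $P_1:=\bN_P(K_1)$, $G_1:=KP_1$ and $Q:=P\cap K$. For $x\in P_1$ we have
$\sigma_G(x)=\sigma_{G_1}(x)$. For $x\in P\setminus P_1$ and random
$g=g_1g_2\in K$, the $K_1$-component $(g_2^{-1})^xg_1$ of $[x,g]$ is uniformly
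distributed. Thus $\sigma_G(x)\le|K:Q|^{-1/2}$ by Lemma~\ref{lem:normal}(c).
Since $G_1$ is good,
$$\iota(G)\ge\tfrac12\iota(G_1)+\tfrac14\log|K:Q|
  \ge\tfrac14\log\big(n(G_1)|K:Q|\big).$$
With $A:=\bN_K(Q)/Q$ we have $n(G)=|K:Q|/|\bC_A(P)|$ and
$n(G_1)=|K:Q|/|\bC_A(P_1)|$. The group $\bC_A(P_1)$ is a direct product of two
factors interchanged by $P/P_1$, so it has order $|\bC_A(P)|^2$. Hence
$n(G_1)|K:Q|=n(G)^2$, and $G$ is good.

So $K$ is non-abelian simple. Finally, $\bC_G(K)\le O_2(G)=1$.
\end{proof}

\emph{Until the end of Section~\ref{subsec:six}, $G=SP$ is a group as in
Proposition~\ref{prop:red}}, and $m$ is the odd part of $|S|$. Part~(a) of the
following is a variant of \cite[Lemma~2.1]{GFS}.

\begin{cor}   \label{cor:crit}
 Let $G$ act transitively on a set $\Delta$ of odd size $N>1$. Then we have
 \begin{enumerate}[\rm(a)]
  \item the geometric mean of $|\bC_S(x)|$ over $x\in P$ exceeds $\sqrt m$;
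  \item for any labelling, the geometric mean of $s(x)f(x)$ over $x\in P$
   exceeds $\sqrt N$, and the same holds for any central extension of $G$
   acting on $\Delta$ through~$G$; and
  \item $P$ has more than $\sqrt N$ orbits on $\Delta$.
 \end{enumerate}
\end{cor}

\begin{proof}
Lemma~\ref{lem:normal}(c) gives $\sigma_G(x)\le|\bC_S(x)|/m$. As $n(G)\le m$,
this shows~(a). For (b) use Lemma~\ref{lem:label}, noting that $H$ is good and
$n(G)\le Nn(H)$. The number of orbits is the arithmetic mean of the numbers of
fixed points, so (c) follows from~(b).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Groups of Lie type in characteristic two}   \label{sec:def}

We refer to \cite[Tab.~24.1]{MT11} for the orders of the groups of Lie type, and
to \cite[\S2]{KL90} for the classical groups and their isomorphisms.

\begin{prop}   \label{prop:def}
 If $S$ is of Lie type in characteristic~$2$ or is the Tits group, then $S$ is
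 one of $\fA_6$, $\fA_8$, $\PSL_2(7)$ and $\PSU_3(3)$.
\end{prop}

\begin{proof}
The four groups listed are $\Sp_4(2)'$, $\PSL_4(2)$, $\PSL_3(2)$ and $G_2(2)'$.
Suppose $S$ is none of them, nor the Tits group. Let $\Delta$ be the set of
Borel subgroups of $S$, and $W_0$ the Weyl group of its BN-pair. By the Bruhat
decomposition, $P\cap S$ has $|W_0|$ orbits on $\Delta$. So $N<|W_0|^2$ by
Corollary~\ref{cor:crit}(c).

For twisted groups the order formulae give $N>|P\cap S|\ge|W_0|^2$. For
untwisted groups over $\FF_q$,
$$\frac{N}{|W_0|^2}=\prod_i\frac{q^{d_i}-1}{(q-1)d_i^2},$$
where the $d_i$ are the degrees of $W_0$. If $q\ge4$, all factors exceed~$1$. If
$q=2$, the factors for $d_i=2,\ldots,6$ are
$\frac34,\frac79,\frac{15}{16},\frac{31}{25},\frac74$, and all later ones exceed
$\frac74$. So the product is at least $1$ except in types $B_2$ and $A_n$ with
$n\le4$. This leaves $S=\PSL_5(2)$.

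If $G=\PSL_5(2)$, then $P$ has $5$ orbits on the $31$ projective points. If
$G=\PSL_5(2).2$, the graph automorphism fixes $8$ of the $120$ Bruhat cells, so
$P$ has $64$ orbits on the $9765$ Borel subgroups. Finally, if $S=\tw2F_4(2)'$,
then $P$ has at most $2\cdot16$ orbits on the $8775$ Borel subgroups of
$\tw2F_4(2)$. Each case contradicts Corollary~\ref{cor:crit}(c).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Numerical criteria in odd characteristic}   \label{sec:odd}

In this section $S$ is of Lie type in odd characteristic $\ell$, but not a Ree
group. Write $S=L/\bZ(L)$ with $L=\bG^F$. Here $\bG$ is simple and simply
connected, of dimension $D$ and rank $r$, with Lie algebra $\fg$ and Weyl group
$W$, and $F$ is a Frobenius map for an $\FF_q$-structure, $q=\ell^e$.

Let $\Gamma$ be generated by the algebraic automorphisms of $\bG$, the standard
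Frobenius map over $\FF_\ell$, and, for $G_2$ with $\ell=3$, the exceptional
endomorphism. Then $\Aut(S)=\bC_\Gamma(F)/\langle F\rangle$, see
\cite[Thms~2.5.1 and~2.5.4]{GLS}. Let $G_0$ be the subgroup of elements of $G$
induced by algebraic automorphisms, and $P_0:=P\cap G_0$. Then $G/G_0$ is
cyclic. If $x\in P$ has order $j$ modulo $G_0$, then some generator of
$\langle x\rangle$ is induced by a Steinberg endomorphism $F'$ commuting
with~$F$ such that
\begin{equation}   \label{eq:Sh}
 F'^j=yF
\end{equation}
for an algebraic automorphism $y$ of $2$-power order. The parameter of $F'$ is
$q^{1/j}$.

\subsection{The adjoint module}
Let $z$ be the odd part of $|\bZ(L)|$, and $a:=(q^2-1)_2/2$, so that
$4\le a\le q+1$. We have $(q^d\pm1)_2\le a\,d_2$ for all $d\ge1$. Thus
\begin{equation}   \label{eq:w}
 |L|_2\le2^wa^r
\end{equation}
holds with $2^w=|W|_2$, and in some cases with a smaller $w$.

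\begin{prop}   \label{prop:gen}
 Assume $\bG$ is not of type $G_2$. Let $w\ge0$ satisfy \eqref{eq:w}, and let
 $c\ge c_R(\fg)$ for some $2$-subgroup $R\le L$. Then we have
 \begin{enumerate}[\rm(a)]
  \item $D-c<3.58\,r+1.27\,w+0.36$; and
  \item $D-c<2.5\,r+0.87\,w+2\log_5z+0.1$ if $q\ge5$.
 \end{enumerate}
\end{prop}

\begin{proof}
The group $\Gamma$ acts semilinearly on $\fg$, so $G$ acts on the
$\FF_\ell$-space $M:=\fg^F$ of order $q^D$. Let $x\in P$, take $F'$ and $y$ as
in~\eqref{eq:Sh}, and put $Q:=q^{1/j}\ge\ell$. The automorphism $y$ is
semisimple, so $\bK:=\bC_\bG(y)$ is connected reductive \cite[Thm~8.1]{St68},
with Lie algebra $\bC_\fg(y)$. By~\eqref{eq:Sh} we have $\bC_L(x)=\bK^{F'}$ and
$\bC_M(x)=\bC_\fg(y)^{F'}$. The order formula for $\bK^{F'}$ now gives
$$|\bC_S(x)|\le|\bC_L(x)|\le Q^{\dim\bK}(1+1/Q)^r\le|\bC_M(x)|(1+1/\ell)^r.$$

We may assume that $P$ contains the image of $R$. Over the algebraic closure,
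$M$ is the sum of $e$ Galois twists of $\fg$ as an $R$-module, so
$c_P(M)\le ec$. By Lemma~\ref{lem:FS} and Corollary~\ref{cor:crit}(a),
$$q^{(D+c)/4}(1+1/\ell)^r>\sqrt m.$$
Write $|L|=\pi q^D$, so that $m=\pi q^D/(z|L|_2)$. Then we obtain
\begin{equation}   \label{eq:gen}
 q^{D-c}<\big(a^2(1+1/\ell)^4\big)^r\,4^w\,(z/\pi)^2.
\end{equation}
The degrees of $W$ are at least $2$, and at most one of them is repeated, this
one being at least $4$. So $\pi\ge1-1/(q^2-q)-q^{-4}$.

If $q=3$, then $a=4$ and $z=1$, and \eqref{eq:gen} gives~(a). If $q\ge5$, then
$a^2(1+1/\ell)^4\le q^{5/2}$. This is checked directly for $q=5,9$, and follows
from $a\le q+1$ for primes $q\ge7$ and for all $q\ge25$. So \eqref{eq:gen}
gives~(b). As $z\le r+1$, the inequality in (b) implies that in~(a).
\end{proof}

\subsection{Some monomial $2$-subgroups}
Write $n=2^{k_1}+\cdots+2^{k_\beta}$ with distinct $k_i$, and put
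$\beta(n):=\beta$ and $\kappa(n):=\sum k_i$. A Sylow $2$-subgroup $\Sigma_n$ of
$\fS_n$ has $\beta$ orbits on points, $\kappa+\beta(\beta-1)$ orbits on ordered
pairs of distinct points, and
$$o(n):=\kappa+\binom\beta2$$
orbits on $2$-subsets. Its permutation character has $\beta$ trivial and
$\kappa$ non-trivial constituents. We will use that $o(n)\le n-1$,
$\kappa+\beta\le n$ and $2\beta\le n+1$.

Let $V$ be an orthogonal space of dimension $n\ge5$ over $\FF_q$. After
rescaling the form if $n$ is odd, $V$ has an orthogonal basis $e_1,\ldots,e_n$
such that either
\begin{enumerate}[\rm(I)]
 \item all $e_i$ have norm $1$; or
 \item $n$ is even, $e_1,\ldots,e_{n-1}$ have norm $1$, and $e_n$ has
  non-square norm.
\end{enumerate}
Let $R_V$ be a Sylow $2$-subgroup of the stabiliser of
$\{\pm e_1,\ldots,\pm e_n\}$ in $\Om(V)$.

\begin{lem}   \label{lem:orth}
 The diagonal subgroup of $R_V$ acts by pairwise distinct characters on the
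 lines $\langle e_i\rangle$, and by pairwise distinct non-trivial characters on
 the lines $\langle e_i\wedge e_j\rangle$. In case~{\rm(II)}, $R_V$ permutes the
 lines $\langle e_i\rangle$ as $\Sigma_{n-1}$. In case~{\rm(I)} it has the same
 orbits on them as $\Sigma_n$, and for $n\ge6$ also the same orbits on
 $2$-subsets. Thus for $n\ge6$,
 $$c_{R_V}(\Lambda^2V)=o(n)\ \text{ in case~{\rm(I)}},\qquad
   c_{R_V}(\Lambda^2V)=o(n-1)+\beta(n-1)\ \text{ in case~{\rm(II)}}.$$
\end{lem}

\begin{proof}
The even sign changes and the even permutations of the basis vectors of norm~$1$
lie in $\Om(V)$. There are at least five such vectors, which gives the first
claim. In case~(II), the product of the reflection in $e_1-e_2$ with the
reflection in one of $e_1,e_n$ lies in $\Om(V)$, so all of $\fS_{n-1}$ is
induced. In case~(I), the group induced by $R_V$ contains $\Sigma_n\cap\fA_n$.
As $\Sigma_n$ contains $\lfloor n/2\rfloor$ disjoint transpositions, every point
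is fixed by an odd element of $\Sigma_n$, and so is every $2$-subset if $n\ge6$.
\end{proof}

\subsection{Groups of small rank}   \label{subsec:small}
For the groups in Table~\ref{tab:small} we use the action on a class $\Delta$ of
involutions of $S$, of odd size $N$. In $\Om_5(q)$ it consists of negatives of
reflections; the other groups have a single class of involutions
\cite[Tab.~4.5.1]{GLS}. As usual, $\PSL_n^+=\PSL_n$ and $\PSL_n^-=\PSU_n$.

\begin{table}[htb]
\caption{Classes of involutions in small rank}   \label{tab:small}
$\begin{array}{c|cc}
 S& N& b(Q)\\ \hline
 \PSL_2(q),\ q\equiv\eps\ (4)& q(q+\eps)/2& Q^2\\
 \PSL_3^\eps(q)& q^2(q^2+\eps q+1)& Q^2(Q^2+Q+1)\\
 \Om_5(q)& q^2(q^2+1)/2& Q^4\\
 G_2(q)& q^4(q^4+q^2+1)& Q^4(Q^4+Q^2+1)
\end{array}$
\end{table}

\begin{lem}   \label{lem:small}
 Let $S$ be as in Table~\ref{tab:small}, and let $A$ be the geometric mean of
 $s(x)f(x)$ over $x\in P_0$ for some labelling. Then $A^2>N$ if $G=G_0$, and
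 $A\,b(\sqrt q)>N$ if $G\ne G_0$.
\end{lem}

\begin{proof}
Give all pairs $(x,\omega)$ with $x\notin G_0$ the same label. Let $x\in P$ have
order $j>1$ modulo $G_0$. The elements of $\Delta$ fixed by $x$ are $F'$-fixed
involutions in one class of the adjoint group of $\bG$. There are at most
$b(q^{1/j})$ of these, also when $F'$ is of Ree type. For $j\ge4$ this is at
most $b(q^{1/4})\le\sqrt N$. If $G\ne G_0$, then $P$ has as many elements with
$j=2$ as with $j=1$. Now apply Corollary~\ref{cor:crit}(b).
\end{proof}

Suppose that $|P_0|\ge h\ge4$, that the non-trivial elements of $P_0$ have at
most $f_1\le N$ fixed points, and that at least a quarter of the elements of
$P_0$ have at most $f_2\le f_1$ fixed points. Then for the constant labelling
\begin{equation}   \label{eq:A}
 A\le N^{1/h}f_1^{3/4-1/h}f_2^{1/4}.
\end{equation}
We will also use the well-known fact that an automorphism of a non-abelian
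finite group inverts at most three quarters of its elements.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Groups of exceptional type}   \label{sec:exc}

\begin{thm}   \label{thm:exc}
 The group $S$ is not of exceptional Lie type in odd characteristic.
\end{thm}

\begin{proof}
(1) Let $\bG$ be of type $F_4$, $E_6$, $E_7$ or $E_8$. Then $L$ contains
$F_4(q)$ and hence $\Spin_9(q)$. Let $V$ be the natural and $Y$ the spin module
of $\Spin_9$. The restriction of $\fg$ has the same character as
$$\Lambda^2V\oplus Y^{\oplus(i+1)}\oplus V^{\oplus i}\oplus1^{\oplus t},$$
with $(i,t)=(0,0),(1,1),(3,6),(7,21)$ respectively (see \cite[\S2]{LS96}). Let
$R$ be the preimage of $R_V$. The preimage of the even sign changes is
extra-special of order $2^9$, so $R$ is irreducible on $Y$. By
Lemma~\ref{lem:orth} we have $c_R(V)=2$ and $c_R(\Lambda^2V)=4$. Hence
$c_R(\fg)\le5+3i+3t$, and Table~\ref{tab:exc} contradicts
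Proposition~\ref{prop:gen}(a).

\begin{table}[htb]
\caption{Exceptional groups}   \label{tab:exc}
$\begin{array}{c|ccc|cc}
 \text{type}& D& w& c& D-c& \text{bound in (a)}\\ \hline
 \tw3D_4& 28& 0& 12& 16& 14.68\\
 F_4& 52& 7& 5& 47& 23.57\\
 E_6,\tw2E_6& 78& 7& 11& 67& 30.73\\
 E_7& 133& 10& 32& 101& 38.12\\
 E_8& 248& 14& 89& 159& 46.78
\end{array}$
\end{table}

(2) Let $S=\tw3D_4(q)$. Here $|L|_2=4a^2\le a^4$. Let $R$ be a Sylow
$2$-subgroup of the centraliser $(\SL_2(q)\circ\SL_2(q^3)).2$ of an involution
$t$. The fixed space of $t$ on $\fg$ is a sum of four copies of
$\mathfrak{sl}_2$. On each of them $R$ induces a dihedral group of order at
least~$8$, so has two composition factors, both non-trivial. The
$(-1)$-eigenspace of $t$ has dimension $16$. Its composition factors have
dimension at least $4$, as $R$ contains $Q_8\circ Q_8$ with centre
$\langle t\rangle$. So $c_R(\fg)\le12$, and Table~\ref{tab:exc} again gives a
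contradiction.

(3) Let $S=G_2(q)$. Then $P_0=P\cap S$ is non-abelian of order at least $64$. The
centraliser of an involution is $\SO_4^+(q)$, which contains $f_1:=q^4+q^2+1$
involutions. At least a quarter of the elements of $P_0$ have order at
least~$4$. The centraliser in $\bG$ of such an element is a proper connected
reductive subgroup of maximal rank in $\SO_4$, so is a torus or a Levi subgroup
$\GL_2$. Its group of $F$-fixed points thus contains at most $f_2:=q^2+q+1$
involutions.

As $N=q^4f_1$, the bound \eqref{eq:A} gives $A^4\le q^{1/4}f_1^3f_2$. Also
$b(\sqrt q)=q^2f_2$. So Lemma~\ref{lem:small} forces $f_1f_2>q^{31/4}$ or
$f_2^5>q^{31/4}f_1$. Neither holds for $q\ge3$; note that $3^{31/4}>4985$.

(4) Let $S=\tw2G_2(q)$ with $q\ge27$. Its outer automorphism group has odd
order, so $G=S$. By \cite{Wa66}, $P$ is elementary abelian of order $8$,
$|\bN_G(P)|=168$, and the involutions form one class of size $N=q^2(q^2-q+1)$.
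Thus $\iota(G)=\frac78\log(N/7)$ and $n(G)=Nq(q^2-1)/168$. As $N\ge q^4/2$, we
get $n(G)^4\le(N/7)^7$, so $G$ is good. The group $\tw2G_2(3)'\cong\PSL_2(8)$
was excluded in Proposition~\ref{prop:def}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Groups of classical type}   \label{sec:class}

Here $S$ is a classical group in odd characteristic which is not isomorphic to
an alternating group. By Proposition~\ref{prop:def} we have
$S\not\cong\Om_5(3)\cong\PSU_4(2)$.

\subsection{The generic case}

\begin{prop}   \label{prop:class}
 The group $S$ is one of $\PSL_2(q)$, $\PSL_3^\eps(q)$, $\Om_5(q)$,
 $\PSL_4^\eps(3)$, $\PSL_5^\eps(3)$, $\Om_7(3)$ and $\PSp_6(3)$.
\end{prop}

\begin{proof}
We first bound $c_R(\fg)$ for a suitable $R$. For the orthogonal groups
$\fg\cong\Lambda^2V$, and we use Lemma~\ref{lem:orth}. This includes
$\PSL_4^\eps(q)\cong\mathrm P\Om_6^\eps(q)$, where case~(I) occurs exactly when
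$q\equiv\eps\pmod4$. In dimension~$8$, case~(I) occurs exactly for plus type.

For $L=\Sp_{2n}(q)$ take $R=Q_8\wr\Sigma_n$, preserving a decomposition
$V=V_1\perp\cdots\perp V_n$ into planes. Then $\fg$ is the sum of the $S^2V_i$
and the $V_i\otimes V_j$ with $i<j$. Each $S^2V_i$ affords the three non-trivial
linear characters of the $i$th factor $Q_8$, and each $V_i\otimes V_j$ is
irreducible for the base group. So $c_R(\fg)=3\beta(n)+o(n)\le3n$.

For $L=\SL_n^\eps(q)$ with $n\ge5$, let $R$ be a Sylow $2$-subgroup of the group
of signed permutation matrices of determinant~$1$ (on an orthonormal basis if
$\eps=-$). The symmetric and the skew-symmetric matrices with zero diagonal each
contribute $o(n)$ to $c_R(\fg)$. The diagonal matrices of trace zero contribute
$\kappa+3(\beta-1)$. So
$$c_R(\fg)=2o(n)+\kappa+3(\beta-1)\le4(n-1).$$
If $q\equiv\eps\pmod4$, we may instead allow all fourth roots of unity as
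entries. Then the root spaces afford distinct non-trivial characters of the
diagonal subgroup, and $c_R(\fg)=2\kappa+\beta(\beta-1)+3(\beta-1)$.

This gives the values of $c$ in Table~\ref{tab:class}. We take $2^w=|W|_2$, or an
upper bound for it, with two exceptions. In type $A^\eps$ with
$q\equiv-\eps\pmod4$, each odd degree contributes only $2\le a/2$ to $|L|_2$,
and so lowers $w$ by~$1$. In type $\tw2D_4$ the factor $q^4+1$ contributes $2$
instead of $4a\ge16$, and so lowers $w$ by~$3$.

In every row of Table~\ref{tab:class}, $D-c$ exceeds the indicated bound from
Proposition~\ref{prop:gen}. The rows marked~(a) are therefore excluded, and
those marked~(b) force $q=3$.
\end{proof}

\begin{table}[htb]
\caption{Classical groups}   \label{tab:class}
$\begin{array}{lc|cc|clc}
 \text{type}& q\bmod4& w& c& D-c& \text{bound}& \\ \hline
 A_{n-1}^\eps,\ n\ge8& & n-1& 4n-4& (n-1)(n-3)& 4.85n-4.49& \text{(a)}\\
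 A_6^\eps& & 4& 21& 27& 26.92& \text{(a)}\\
 A_5^\eps& \eps& 4& 11& 24& 23.34& \text{(a)}\\
 A_5^\eps& -\eps& 2& 14& 21& 20.80& \text{(a)}\\
 A_4^\eps& \eps& 3& 9& 15& \le14.71& \text{(b)}\\
 A_4^\eps& -\eps& 1& 11& 13& \le12.97& \text{(b)}\\
 A_3^\eps& \eps& 3& 4& 11& 10.21& \text{(b)}\\
 A_3^\eps& -\eps& 2& 5& 10& 9.34& \text{(b)}\\ \hline
 B_n,C_n,\ n\ge4& & 2n-1& 3n& 2n(n-1)& 6.12n-0.91& \text{(a)}\\
 B_3,C_3& & 4& 8& 13& 11.08& \text{(b)}\\ \hline
 D_n,\tw2D_n,\ n\ge5& & 2n-2& 3n-2& 2(n-1)^2& 6.12n-2.18& \text{(a)}\\
 D_4& & 6& 3& 25& 22.30& \text{(a)}\\
 \tw2D_4& & 3& 9& 19& 18.49& \text{(a)}
\end{array}$
\end{table}

\subsection{The small linear and unitary groups}

\begin{prop}   \label{prop:L2}
 The group $S$ is not $\PSL_2(q)$.
\end{prop}

\begin{proof}
We have $q\ge7$ and $q\ne9$. We use Table~\ref{tab:small}, with
$q\equiv\eps\pmod4$. If $|P_0|=4$, then $q\equiv\pm3\pmod8$ and $G=S$. Here
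$\iota(G)=\frac34\log(N/3)$ and $n(G)=N(q-\eps)/12$. So $G$ is good, because
$16N\ge3(q-\eps)^2$.

Otherwise $P_0$ is dihedral of order at least $8$. Its involutions have dihedral
centralisers in $S$ of order $q\pm1$, and so fix at most $f_1:=(q+3)/2$ points.
Its elements of larger order have cyclic centralisers, so fix one point. By
\eqref{eq:A} we get $A^8\le Nf_1^5$. If $G=G_0$, Lemma~\ref{lem:small} gives
$f_1^5>N^3$, which is false for $q\ge7$. If $G\ne G_0$, then $q\ge25$ is a
square and $\eps=1$. The lemma then gives $qf_1^5>((q+1)/2)^7$, which is false
as well.
\end{proof}

\begin{prop}   \label{prop:L3}
 The group $S$ is not $\PSL_3^\eps(q)$.
\end{prop}

\begin{proof}
As $|\bZ(L)|$ is odd, we may count involutions in $L=\SL_3^\eps(q)$. A
non-trivial $2$-element of $L$ has centraliser $\GL_2^\eps(q)$ or a maximal
torus, so fixes at most $f_1:=q^2+q+1$ points of $\Delta$. The group $P\cap S$
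is a Sylow $2$-subgroup of $\GL_2^\eps(q)$. It is thus $C_a\wr C_2$ or
semidihedral of order $4a$, see \cite{CF64}. In both cases a quarter of its
elements have order $2a$. These have cyclic centraliser of order $q^2-1$ in $L$,
so fix one point.

An element $x\in P_0\setminus S$ induces a graph automorphism. So $\bC_\bG(x)$
is the group of isometries of determinant~$1$ of a non-degenerate bilinear form
in three variables. If $x^2=1$, this group is $\SO_3$ and $x$ fixes $q^2$
points. Otherwise it is $\SL_2$ or a $1$-dimensional torus, and $x$ fixes one
point. Since $P\cap S$ is non-abelian, at most three quarters of the elements of
$P_0\setminus S$ are involutions.

Now \eqref{eq:A} gives $A^{16}\le Nf_1^{11}$. By Lemma~\ref{lem:small}, either
$f_1^{11}>N^7$, or $q\ge9$ and $f_1^{11}\,b(\sqrt q)^{16}>N^{15}$. As
$N\ge q^2(q^2-q+1)$, the first inequality fails for all $q\ge3$ and the second
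for all $q\ge9$.
\end{proof}

\begin{prop}   \label{prop:L5}
 The group $S$ is not $\PSL_5^\eps(3)$.
\end{prop}

\begin{proof}
Here $S=\SL_5^\eps(3)$ and $|G:S|\le2$. Let $\Delta$ be the class of involutions
with a $1$-dimensional fixed space on the natural module $V$. Then $N=9801$ for
$\eps=+$, and $N=4941$ for $\eps=-$. Let $t\in\Delta$ centralise $P$, with
eigenspaces $\langle v\rangle$ and $V_1$ on $V$, and let $M$ be its
$8$-dimensional $(-1)$-eigenspace on $\fg^F$. The signed permutation matrices
show that $c_P(M)\le2$. By Lemma~\ref{lem:FS}, the geometric mean of
$|\bC_M(x)|$ is at most $3^{5/2}$. As $4\cdot3^{5/2}<\sqrt{4941}$, it suffices
by Corollary~\ref{cor:crit}(b) to find a labelling with
$s(x)f(x)\le4|\bC_M(x)|$.

For $x\in S$, label $(x,t')$ by the eigenvalue of $x$ on the fixed line of $t'$.
If $G\ne S$, we identify an eigenvalue with its inverse and with its conjugate
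only after passing to $G$-classes, as follows: the label is the $G$-orbit of the
pair formed by the $S$-class of $x$ and this eigenvalue. Such a label combines
at most two eigenvalues of $x$, of equal multiplicity. Let $u+1$ be the
multiplicity of the eigenvalue on $v$, so that $|\bC_M(x)|=9^u$.

If $\eps=+$, the only eigenvalues are $\pm1$, and each is preserved by the graph
automorphism. So $s(x)\le2$ and $f(x)=3^u(3^{u+1}-1)/2\le\frac32\,9^u$.

If $\eps=-$, the eigenvalues on non-singular lines are fourth roots of unity,
and a Hermitian space of dimension $u+1$ has at most $9^u$ non-singular points.
So $s(x)f(x)\le4\cdot9^u$, unless $G\ne S$ and the label of $t$ combines the two
eigenvalues $\pm\sqrt{-1}$. In that case $f(x)\le2\cdot9^u$ and $s(x)\le3$. If
moreover $u\ge1$, these two eigenspaces have dimension $2$ each, so $s(x)\le2$
and the bound still holds. If $u=0$, then $s(x)f(x)\le6$.

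We must therefore allow an extra factor $3/2$ for certain $x\in P\cap S$ when
$G\ne S$. This is compensated by the other coset. For $x\notin S$ use a constant
label, and put $|\bC_M(x)|=3^u$. We claim that $x$ fixes at most
$(3^{u+1}-1)/2<\frac32\,3^u$ points of $\Delta$. Then $s(x)f(x)/|\bC_M(x)|$ has
geometric mean at most $\sqrt{6\cdot3/2}<4$ over $P$, which is all that is
needed.

If $\eps=+$, then $x$ acts on $V\oplus V^*$, interchanging the summands and
preserving the pairing. An element of $\Delta$ fixed by $x$ is determined by its
fixed line, and this line lies in $\bC_V(x^2)$. Also $x$ interchanges the two
summands $\Hom(\langle v\rangle,V_1)$ and $\Hom(V_1,\langle v\rangle)$ of $M$,
so $\dim\bC_V(x^2)=u+1$. If $\eps=-$, then $x$ is semilinear, and every
$x$-invariant non-singular line is spanned by an $x$-fixed vector. Choosing $v$
to be fixed, we get $M\cong V_1$ and $\dim_{\FF_3}\bC_V(x)=u+1$. The claim
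follows in both cases.
\end{proof}

\subsection{The small odd-dimensional orthogonal groups}
In a non-degenerate orthogonal space of dimension $k$ over $\FF_q$, the number
of points spanned by a vector of a given non-zero norm is at most
\begin{equation}   \label{eq:nu}
 \nu(k):=\big(q^{k-1}+q^{\lfloor(k-1)/2\rfloor}\big)/2\le q^{k-1}.
\end{equation}

\begin{prop}   \label{prop:O}
 The group $S$ is neither $\Om_5(q)$ nor $\Om_7(3)$.
\end{prop}

\begin{proof}
We have $G_0\le\SO(V)$. Let $\Delta$ be the orbit of odd size on the
non-singular points of $V$. For $\Om_5(q)$ this is the action in
Table~\ref{tab:small}, while $N=351$ for $\Om_7(3)$. We may assume $R_V\le P$.
By Lemma~\ref{lem:orth}, the point fixed by $P$ is then $\langle e_n\rangle$,
where $n=\dim V$. The module $M:=\Hom(\langle e_n\rangle,e_n^\perp)$ satisfies
$c_{P_0}(M)\le1$ for $n=5$, and $c_{P_0}(M)\le2$ for $n=7$.

For $x\in G_0$, label a fixed point by the eigenvalue $\pm1$ of $x$ on it. Then
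$s(x)\le2$ for $x\in P_0$. The eigenspace containing $e_n$ is non-degenerate of
dimension $\dim\bC_M(x)+1$, so $f(x)\le|\bC_M(x)|$ by~\eqref{eq:nu}. Now apply
Lemma~\ref{lem:FS}.

For $\Om_7(3)$, the geometric mean of $s(x)f(x)$ is at most $18<\sqrt{351}$,
against Corollary~\ref{cor:crit}(b). For $\Om_5(q)$ we get $A\le2q^{5/4}$. Thus
$A^2\le N$ for $q\ge5$, and $Aq^2\le N$ for $q\ge9$, against
Lemma~\ref{lem:small}.
\end{proof}

\subsection{The six-dimensional groups over $\FF_3$}   \label{subsec:six}

\begin{prop}   \label{prop:six}
 The group $S$ is none of $\PSU_4(3)\cong\mathrm P\Om_6^-(3)$,
 $\PSL_4(3)\cong\mathrm P\Om_6^+(3)$ and $\PSp_6(3)$.
\end{prop}

\begin{proof}
Let $V$ be the $6$-dimensional orthogonal or symplectic space. All automorphisms
of $S$ are induced by similarities of $V$. We replace $G$ and $P$ by their
preimages in the group of similarities, as Corollary~\ref{cor:crit}(b) allows.

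Let $\Delta$ be the set of planes in $V$ which are anisotropic, hyperbolic or
non-degenerate respectively. Let $U\in\Delta$ be fixed by $P$, and put
$M:=\Hom(U,U^\perp)$. We may assume that $P$ contains $R_V$, respectively
$Q_8\wr\Sigma_3$. Then $U=\langle e_5,e_6\rangle$, respectively $U=V_3$, and
$c_P(M)\le c$ with $c$ as in Table~\ref{tab:six}.

\begin{table}[htb]
\caption{Actions on planes}   \label{tab:six}
$\begin{array}{c|ccc|cc}
 S& N& c& C& 3^{(8+c)/4}C& \sqrt N\\ \hline
 \mathrm P\Om_6^-(3)& 2835& 1& 4& <47.4& >53.2\\
 \mathrm P\Om_6^+(3)& 5265& 2& 9/2& <70.2& >72.5\\
 \PSp_6(3)& 7371& 1& 27/4& <80.0& >85.8
\end{array}$
\end{table}

Label a plane fixed by $x$ by the characteristic polynomial of $x$ on it. Let
$x\in P$ and write $|\bC_M(x)|=3^d$. We show that $s(x)f(x)\le3^dC$, with $C$ as
in the table. By Lemma~\ref{lem:FS} this contradicts
Corollary~\ref{cor:crit}(b).

Counting all $\langle x\rangle$-submodules of $V$ isomorphic to $U$ gives
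$f(x)\le\frac94\,3^d$, and $f(x)\le\frac98\,3^d$ if $U$ is irreducible. In the
symplectic case, the determinant of $x$ on an invariant plane in $\Delta$ is the
multiplier of $x$. So $s(x)\le3$, and we are done.

Let $V$ be orthogonal. The isometries of a hyperbolic plane over $\FF_3$ have
three characteristic polynomials, all of which split, and the other similarities
have two. So in plus type we are done unless $x$ is an isometry, and then
$s(x)\le3$. The isometries of an anisotropic plane have four characteristic
polynomials, and the other similarities have three, all irreducible. So
$s(x)\le4$ in minus type. If here $U$ is irreducible, then either $f(x)=1$, or
the homogeneous component of $U$ has dimension at least $4$ and $s(x)\le2$. The
claim holds in both cases.

It remains to consider an isometry $x$ whose eigenvalues on $U$ lie in
$\{\pm1\}$. We need $f(x)\le\frac43\,3^d$ in plus type and $f(x)\le3^d$ in minus
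type. The eigenspaces of $x$ are non-degenerate, and $\nu(k)\le2\cdot3^{k-2}$
for $k\ge2$ by~\eqref{eq:nu}.

First let $U$ lie in an eigenspace of dimension $k$, so that $d=2k-4$. If $k=2$,
then $f(x)=1$. Let $k\ge3$. A hyperbolic plane is spanned by a unique orthogonal
pair of points of norms $1$ and $-1$, and an anisotropic plane by a unique
unordered orthogonal pair of points of norm~$1$. So
$f(x)\le\nu(k)\nu(k-1)\le\frac43\,3^d$ in plus type, and half of this bound
holds in minus type.

Now let $x$ have both eigenvalues on $U$, with multiplicities $k_1\le k_2$ on
$V$, so that $d=k_1+k_2-2$. In a plane of the given type, the norm of one
eigenline determines that of the other. So $f(x)\le\nu(k_2)\le3^d$ if $k_1=1$,
and $f(x)\le2\nu(k_1)\nu(k_2)\le\frac89\,3^d$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that some finite group is not good, and let $G$ be one of minimal order.
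By Proposition~\ref{prop:red} it is almost simple, with socle $S$ say. By
\cite[Thm~1.1]{GFS}, the inequality \eqref{eq:GM} holds at every prime for every
almost simple group with alternating or sporadic socle. So $S$ is of Lie type or
the Tits group, and is not isomorphic to an alternating group. By
Proposition~\ref{prop:def}, $S$ is a group of Lie type in odd characteristic.
The exceptional groups are ruled out by Theorem~\ref{thm:exc}, and the classical
groups by Propositions~\ref{prop:class}--\ref{prop:six}. Hence all finite groups
are good, which is the first inequality.

We deduce the second as in \cite[Lemma~2.2]{GFS}. Summing $1/\lambda_G(x)$ over
all pairs of a Sylow $2$-subgroup and an element $x$ in it counts each
$2$-element once. So by the inequality of arithmetic and geometric means,
$$u_2(G)/|P|=\EE_{x\in P}\,\sigma_G(x)^{-1}\ge\exp\iota(G)\ge\sqrt{n_2(G)}.$$
Equality forces $\sigma_G$ to be constant on $P$. As $\sigma_G(1)=1$, this means
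that $P$ is normal. Conversely, equality clearly holds if $P$ is normal.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
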